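\documentclass[]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}

\title{Change of Gauge with Unit Jacobian in Super-Group Field Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study changes of gauge in third quantized super-group field cosmology. Finite field-dependent BRST transformations connect the void functionals of two gauges, but they leave the action fixed. The whole change is then carried by a Jacobian which has no classical limit. We show that no Jacobian is needed. For any two gauge fermions whose Faddeev-Popov operators are invertible at the vacuum, with arbitrary dependence on the ghost and auxiliary superfields, we construct a transformation which maps one effective action exactly onto the other and has unit Jacobian. It commutes with the BRST operator and with supersymmetry, fixes gauge-invariant observables, is independent of $\hbar$, and is a sum of connected tree graphs. It relates the classical theories and all Green functions in the two gauges, the Curci-Ferrari gauge included. The invertibility condition is necessary. The construction applies to ordinary gauge theories and extends to open and reducible gauge algebras. We also show that the non-abelian BRST operator of the model is not nilpotent when superfields are multiplied pointwise in the volume, and we give a product for which it is.
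\end{abstract}

\maketitle

\section{Introduction}
A background-independent theory of quantum gravity has to identify the microscopic degrees of freedom of spacetime and say how amplitudes are computed from them. Loop quantum gravity does this on a fixed spatial topology \cite{rov}. Group field theory embeds its states in a quantum field theory whose Feynman graphs are spacetimes, so that the topology may change \cite{ori}. The homogeneous and isotropic version of this third quantization is group field cosmology. There the Hamiltonian constraint of loop quantum cosmology is the kinetic operator of a field which creates and annihilates universes \cite{cgo}.

Faizal added supersymmetry and a gauge symmetry to this model of the multiverse and obtained super-group field cosmology \cite{fai}. Its Slavnov-Taylor identities and its field-antifield formulation were studied in Refs.~\cite{up1,up2}. The third quantized vacuum functional, called the void functional, requires a choice of gauge. One therefore wants to know how different choices are related.

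The usual tool is the finite field-dependent BRST (FFBRST) transformation of Joglekar and Mandal \cite{jm}. Upadhyay used it to connect the void functionals of super-group field cosmology in two gauges $F_1[\Gamma]=0$ and $F_2[\Gamma]=0$ \cite{up}. The sharpest form of the method is due to Lavrov and Lechtenfeld, who found the Jacobian in closed form and solved for the parameter of an arbitrary change of gauge \cite{ll}. Batalin, Lavrov and Tyutin extended this to general gauge theories \cite{blt}, and Moshin and Reshetnyak to BRST-antiBRST symmetry \cite{mr}. In all these works the entire difference $\Delta S$ of the two effective actions is supplied by a Jacobian $e^{i\Delta S/\hbar}$. The transformation does not map one classical theory to the other, and it has no limit as $\hbar\to0$. Its parameter contains every power of a functional integrated over the whole volume.

For gauge conditions which do not involve the ghosts there is an older alternative, the field-dependent gauge transformation familiar from Faddeev-Popov quantization \cite{fp,sla}. In linear covariant gauges it leads to the Landau-Khalatnikov-Fradkin relations \cite{lkf}, whose non-abelian form has been derived with a Stueckelberg field \cite{dm}. For ghost-independent gauge conditions Liu has recently given an algebraic proof that the perturbation series in a finite-dimensional model is gauge independent \cite{liu}. These treatments do not cover gauges with ghost self-interactions, such as the Curci-Ferrari gauge \cite{cf}.

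In the present paper we show that any two admissible gauges define isomorphic theories. A single $\hbar$-independent transformation identifies their actions, measures and BRST operators at once. To our knowledge this has not been shown before for gauge fermions of arbitrary ghost dependence. We deform one gauge into the other by Moser's method \cite{mos}, and solve the resulting linear equation as in Birkhoff's normal form theory \cite{bir}. The main new step uses the ghost propagator as a Poisson bracket for which the bilinear ghost action generates the ghost number. The linear equation then has a Hamiltonian solution, and a Hamiltonian vector field has no divergence. The result resembles a Nicolai map \cite{nic}. That map acquires loop corrections from four-fermion terms \cite{clr}, whereas ours acts on the ghosts as well and acquires none.

Section II recalls the model and fixes the product of superfields. Section III describes the BRST symmetry and the admissible gauges. The finite transformation is constructed in section IV. In section V we apply it to the path integral, work out the Curci-Ferrari gauge, and give the extensions beyond perturbation theory and to general gauge theories. We conclude in section VI.

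\section{Supersymmetric group field cosmology and its product}
In this section we recall the model of Refs.~\cite{cgo,fai} and specify how its superfields are multiplied. A flat, homogeneous and isotropic universe with volume variable $\nu$ and massless scalar $\phi$ obeys
\begin{equation}
(E^2-\partial_\phi^2)\Psi=0,\qquad
E^2\Psi(\nu)=\frac{C^+(\nu)\Psi(\nu+\nu_0)+C^0(\nu)\Psi(\nu)+C^-(\nu)\Psi(\nu-\nu_0)}{w(\nu)},
\label{con}
\end{equation}
where $C^\pm$, $C^0$ and $w$ depend on the quantization scheme. The sign of $E^2$ is chosen so that this is the constraint of Ref.~\cite{cgo}. With $K_\mu=(E,\partial_\phi)$ and two Grassmann coordinates $\theta_a$, the super-derivative is
\begin{equation}
D_a=\partial_a+(\gamma^\mu)_a{}^b\,\theta_bK_\mu .
\end{equation}

The matter superfields $\Omega,\Omega^\dagger$ and the odd gauge superfield $\Gamma_a$ take values in a compact Lie algebra, complexified for $\Omega$. Its structure constants $f_{ABC}$ are totally antisymmetric. We write $[X,Y]^A=f_{ABC}X^BY^C$ and $\nabla_a=D_a+[\Gamma_a,\cdot\,]$. The classical action is
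\begin{equation}
S_{\rm cl}=\langle\Omega^\dagger,\nabla^2\Omega\rangle+\langle\omega^a,\omega_a\rangle .
\end{equation}
Here $\langle X,Y\rangle$ is the superspace integral of $X^AY^A$, and $\omega_a\propto[\nabla^b,\{\nabla_a,\nabla_b\}]$ is the covariant field strength \cite{ggrs}.

The usual proof of gauge invariance needs $D_a$, and hence $E$, to obey the Leibniz rule. This fails if superfields are multiplied pointwise in $\nu$, as they are in Refs.~\cite{fai,up}. Indeed, let $\delta_*$ be the indicator function of one lattice site. Since $\delta_*^2=\delta_*$, the Leibniz rule would give $(2\delta_*-1)E\delta_*=0$, and so $E\delta_*=0$. This contradicts Eq.~(\ref{con}). The obstruction is well known in lattice supersymmetry \cite{kss}.

In solvable loop quantum cosmology \cite{acs} it can be removed. There $w=1/\nu$, $C^\pm=\kappa^2(\nu\pm\mu)$ and $C^0=-2\kappa^2\nu$, with $\mu=\nu_0/2$ and $\kappa$ a constant \cite{cgo}. On the lattice $\nu\in\mu\mathbb Z$ the operator
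\begin{equation}
E\Psi(\nu)=\kappa\nu\,[\Psi(\nu+\mu)-\Psi(\nu-\mu)]
\end{equation}
squares to the one in Eq.~(\ref{con}). Put $\Psi=\nu\tilde\Psi$ and $\hat\Psi(z)=\sum_n\tilde\Psi(n\mu)z^n$, with $z=e^{i\mu b}$. On $\hat\Psi$ we then have
\begin{equation}
E=\kappa\mu(1-z^2)\partial_z=-2\kappa\sin(\mu b)\,\partial_b=\partial_x,\qquad
x=-\frac{1}{2\kappa\mu}\ln\tan\frac{\mu b}{2},
\end{equation}
where the last form holds on the arc $0<\mu b<\pi$. Up to normalization, $x$ is the variable of Ref.~\cite{acs}.

Thus $E$ is a derivation of the pointwise product in $x$. This product is the convolution of the $\tilde\Psi$ in $\nu$, so volumes add when universes merge. From now on we use it, and we take $\int dx\,d\phi\,d^2\theta$ as the superspace integral. The free equation (\ref{con}) is unchanged, and $S_{\rm cl}$ is gauge invariant and supersymmetric.

\section{The infinitesimal BRST symmetry and admissible gauges}
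In this section we fix the gauge and collect the properties used later. Let $c$, $\bar c$ and $B$ be the ghost, antighost and auxiliary superfields, of ghost numbers $1$, $-1$ and $0$. The Slavnov variation is the odd left derivation
\begin{equation}
s\Gamma_a=-\nabla_ac,\quad s\Omega=-[c,\Omega],\quad s\Omega^\dagger=-[c,\Omega^\dagger],\quad
sc=-\tfrac12[c,c],\quad s\bar c=B,\quad sB=0 .
\label{brs}
\end{equation}
By the Jacobi identity $s^2$ vanishes on every superfield except possibly $\Gamma_a$, for which
\begin{equation}
s^2\Gamma_a=[D_ac,c]-\tfrac12D_a[c,c].
\end{equation}
With the product of section II this is zero. With the pointwise product in $\nu$ it is not. To see this, take $c=\delta_*(\epsilon_1T_1+\epsilon_2T_2)$, with odd constants $\epsilon_i$ and generators $T_i$. Then
\[
s^2\Gamma_a=\epsilon_1\epsilon_2(2\delta_*-1)(D_a\delta_*)[T_1,T_2],
\]
which is non-zero when $T_1$ and $T_2$ do not commute. The change of product is therefore needed for the argument of Ref.~\cite{up} as well as for ours.

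We write $\mathcal A=(\Gamma_a,\Omega,\Omega^\dagger)$ and $\Phi=(\mathcal A,B,c,\bar c)$. The components $\Phi^I$ have parities $\varepsilon_I$, and $\partial_I$ is the left derivative. The divergence of a vector field $Y=Y^I\partial_I$ is $\dv Y=\sum_I(-1)^{\varepsilon_I(\varepsilon_Y+1)}\partial_IY^I$. It obeys the standard identities \cite{km}
\begin{equation}
\dv(qY)=q\dv Y+(-1)^{\varepsilon_q\varepsilon_Y}Yq,\qquad
\dv(YY'+Y'Y)=Y\dv Y'+Y'\dv Y ,
\label{div}
\end{equation}
the second for odd $Y$ and $Y'$. Since $f_{AAB}=0$, the measure is BRST invariant. We thus have
\begin{equation}
s^2=0,\qquad sS_{\rm cl}=0,\qquad \dv s=0 .
\label{hyp}
\end{equation}
The general results below use only Eq.~(\ref{hyp}) and the form of Eq.~(\ref{brs}). By the latter we mean that $s\mathcal A$ and $sc$ depend only on $\mathcal A$ and $c$, that $s\bar c=B$, and that $sB=0$. The results therefore hold equally for Yang-Mills theory.

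A gauge fermion $\psi(\Phi)$ is any odd functional of ghost number $-1$ without a linear term. It defines the effective action $S_{\rm cl}+s\psi$. The part of this action bilinear in the ghosts, $-\langle\bar c,\mathcal M(\mathcal A,B)c\rangle$, defines the Faddeev-Popov operator $\mathcal M$. We call $\psi$ \emph{admissible} if the vacuum value $m=\mathcal M(0,0)$ is invertible, that is, if the free ghost propagator exists.

The gauges $F[\Gamma]=0$ of Ref.~\cite{up} have $\psi=\langle\bar c,F\rangle$. An example non-linear in the ghosts is
\begin{equation}
\psi=\big\langle\bar c,\;D^a\Gamma_a+\tfrac{\xi}{2}B+\tfrac{\zeta}{2}[\bar c,c]\big\rangle ,
\label{cfpsi}
\end{equation}
for which
\begin{equation}
s\psi=\langle B,D^a\Gamma_a\rangle+\tfrac\xi2\langle B,B\rangle
-\langle\bar c,(D^a\nabla_a+\zeta\ad_B)c\rangle-\tfrac\zeta4\langle[\bar c,\bar c],[c,c]\rangle .
\label{cfact}
\end{equation}
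This is the Landau gauge for $\xi=\zeta=0$ and the massless Curci-Ferrari gauge for $\zeta=\xi/2$. It is admissible, because the square of $m=D^aD_a$ is proportional to $\partial_x^2-\partial_\phi^2$.

Unless stated otherwise, functionals are formal power series about the stationary point $\Phi=0$. The transformation constructed below involves only tree graphs and needs no regularization. Statements about Jacobians and path integrals are proved for finitely many variables. In the continuum they have the same status as the corresponding formulas of Refs.~\cite{up,ll,blt}. They presuppose a regularization which preserves Eq.~(\ref{hyp}), the algebraic properties of the supertrace, and integration by parts.

\section{Finite transformations with unit Jacobian for super-group field cosmology}
In this section we construct the transformation between two gauges $\psi_0$ and $\psi_1$, with effective actions $S_j=S_{\rm cl}+s\psi_j$.

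We first recall why an FFBRST transformation cannot map $S_1$ to $S_0$. With an odd parameter $\Theta[\Phi]$, it acts on functionals and has Jacobian \cite{ll}
\begin{equation}
O\to O+\Theta\,sO,\qquad J=(1+s\Theta)^{-1}.
\label{ff}
\end{equation}
Every effective action is left invariant. To cancel an exact term $s\sigma$ in the exponent one must have $1+s\Theta=e^{is\sigma/\hbar}$, which is solved by \cite{ll}
\begin{equation}
\Theta=\sigma\,\frac{e^{is\sigma/\hbar}-1}{s\sigma}.
\label{theta}
\end{equation}
The $n$th term of this series is a product of $n$ integrated functionals divided by $\hbar^n$. Our result replaces it by the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\psi_0$ and $\psi_1$ be admissible. There is an invertible transformation $T$ of the superfields, preserving ghost number and fixing $\Phi=0$, such that:}
\begin{itemize}
\item[(i)] $S_1\circ T=S_0$;
\item[(ii)] \emph{its Jacobian is} $\Ber T=1$;
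\item[(iii)] $s(O\circ T)=(sO)\circ T$ \emph{for every functional} $O$;
\item[(iv)] $O\circ T=O$ \emph{for every gauge-invariant functional} $O(\mathcal A)$;
\item[(v)] \emph{$T$ is independent of $\hbar$ and $S_{\rm cl}$, and each of its Taylor coefficients is a finite sum of connected tree graphs whose lines are free ghost propagators;}
\item[(vi)] \emph{$T$ commutes with every linear, ghost-number preserving symmetry of $s$, $\psi_0$ and $\psi_1$. In particular it commutes with supersymmetry when both gauges are supersymmetric.}
\end{itemize}
\emph{Conversely, if $\psi_0$ is admissible and such a $T$ satisfies} (i), \emph{then $\psi_1$ is admissible.}
\medskip

The proof has four steps.

\emph{Step 1: matching the free ghost operators.} Let $\ell$ be the linear map which multiplies both $\bar c$ and $B$ by the transpose of $m_0m_1^{-1}$. It commutes with $s$ and leaves $\mathcal A$ and $c$ fixed. Its Jacobian is one, because $\bar c$ and $B$ are multiplied by the same matrix and have opposite parities. The fermion $\psi_1\circ\ell$ has vacuum operator $m_0$.

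It is therefore enough to treat the case $m_1=m_0$ and to compose the result with $\ell$. We set
\begin{equation}
\chi=\psi_1-\psi_0,\qquad\psi_t=\psi_0+t\chi,\qquad S_t=S_{\rm cl}+s\psi_t,\qquad 0\le t\le1 .
\end{equation}
Every $\psi_t$ has the same invertible vacuum operator.

\emph{Step 2: a divergence-free vector field.} Split the variables into those of ghost number zero, called $u$, and the others, called $\eta^\alpha$. The latter have ghost numbers $g_\alpha\neq0$ and parities $\varepsilon_\alpha$. We allow arbitrary $g_\alpha$ and $\varepsilon_\alpha$, since ghost superfields have components of both parities.

\medskip
\noindent\textbf{Lemma.} \emph{Let $S(u,\eta)$ be even and of ghost number zero, with invertible Hessian in $\eta$ at $\eta=0$. For every odd $\chi$ of ghost number $-1$ there is an odd vector field $V$ of ghost number $-1$ with}
\begin{equation}
Vu=0,\qquad VS=\chi,\qquad\dv V=0 .
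\label{V}
\end{equation}

To prove this, expand in powers of $\eta$. Ghost number forbids a linear term, so $S=S^{(0)}(u)+S^{(2)}+S^{(\ge3)}$. Write $\partial_\alpha S^{(2)}=H_{\alpha\beta}(u)\eta^\beta$, let $P=H^{-1}$, and define
\begin{equation}
U^\alpha=P^{\alpha\beta}(u)\,\partial_\beta,\qquad\text{so that}\qquad U^\alpha S^{(2)}=\eta^\alpha .
\end{equation}
The field $U^\alpha$ has parity $\varepsilon_\alpha$ and ghost number $g_\alpha$. Its coefficients do not depend on $\eta$. Hence $\dv U^\alpha=0$, and the $U^\alpha$ commute in the graded sense. Since $P^{\alpha\beta}=U^\alpha\eta^\beta=U^\alpha U^\beta S^{(2)}$, we obtain
\begin{equation}
P^{\alpha\beta}=(-1)^{\varepsilon_\alpha\varepsilon_\beta}P^{\beta\alpha},\qquad
(g_\alpha+g_\beta)P^{\alpha\beta}=0 .
\label{P}
\end{equation}
The second relation holds because $P^{\alpha\beta}$ has ghost number $g_\alpha+g_\beta$ but depends on $u$ alone.

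For odd $q$ of ghost number $-1$ put
\begin{equation}
Y_q=-\sum_\alpha g_\alpha\,(\partial_\alpha q)\,U^\alpha .
\label{Y}
\end{equation}
This is the Hamiltonian vector field of $q$ for the bracket defined by $g_\alpha P^{\alpha\beta}$. The factor $\partial_\alpha q$ has parity $\varepsilon_\alpha+1$, so it commutes with $\eta^\alpha$. Euler's identity then gives
\begin{equation}
Y_qS^{(2)}=-\sum_\alpha g_\alpha\eta^\alpha\partial_\alpha q=q .
\label{euler}
\end{equation}
For the same reason no sign arises in the first identity of Eq.~(\ref{div}), and
\begin{equation}
\dv Y_q=-\sum_{\alpha,\beta}g_\alpha P^{\alpha\beta}\partial_\beta\partial_\alpha q .
\label{divY}
\end{equation}
By the first relation in Eq.~(\ref{P}), $P^{\alpha\beta}\partial_\beta\partial_\alpha q$ is symmetric under $\alpha\leftrightarrow\beta$. We may therefore replace $g_\alpha$ in Eq.~(\ref{divY}) by $(g_\alpha+g_\beta)/2$. The second relation now gives $\dv Y_q=0$ for every $q$.

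Finally, define the linear operator $Nq=Y_qS^{(\ge3)}$. It preserves parity and ghost number, and it raises the degree in $\eta$ by at least one. Equation (\ref{euler}) says that $Y_qS=(1+N)q$. Thus
\begin{equation}
V=Y_h,\qquad h=\sum_{n\ge0}(-N)^n\chi
\label{h}
\end{equation}
is well defined and satisfies Eq.~(\ref{V}). This proves the Lemma.

\emph{Step 3: the flow.} Apply the Lemma to $S_t$ and $\chi$. The Hessian is invertible as a power series in $u$, because $m_0$ is invertible. Call the resulting field $V_t$, and define the even vector field
\begin{equation}
X_t=sV_t+V_ts .
\end{equation}
Equations (\ref{div}), (\ref{hyp}) and (\ref{V}), together with $sS_t=0$, give
\begin{equation}
X_tS_t=s\chi=\dot S_t,\qquad
\dv X_t=s\dv V_t+V_t\dv s=0,\qquad
sX_t-X_ts=s^2V_t-V_ts^2=0 .
\label{X}
\end{equation}
Also $X_tO=0$ for gauge-invariant $O(\mathcal A)$, because $sO=V_tO=0$.

Since $\chi$ has no linear term, $V_t$ vanishes at $\Phi=0$. So does $s$, and therefore so does $X_t$. Hence the equation
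\begin{equation}
\frac{d}{dt}T_t^*=-T_t^*X_t,\qquad T_0^*=1,\qquad T_t^*O\equiv O\circ T_t ,
\label{flow}
\end{equation}
is a linear differential equation on power series truncated at any fixed order. It defines an invertible transformation $T_t$. From Eq.~(\ref{X}) and Liouville's formula we find
\begin{align}
\frac{d}{dt}\,T_t^*S_t&=T_t^*(\dot S_t-X_tS_t)=0,\nonumber\\
\frac{d}{dt}\ln\Ber T_t&=-T_t^*\dv X_t=0,\label{const}\\
\frac{d}{dt}\,T_t^*s(T_t^*)^{-1}&=T_t^*(sX_t-X_ts)(T_t^*)^{-1}=0 .\nonumber
\end{align}
Thus $T=T_1$ has properties (i) to (iv).

\emph{Step 4: structure of the transformation.} The solution of Eq.~(\ref{flow}) is
\begin{equation}
T^*\Phi=\sum_{n\ge0}(-1)^n\int_{0<t_1<\dots<t_n<1}dt_1\cdots dt_n\;X_{t_1}\cdots X_{t_n}\Phi .
\label{dyson}
\end{equation}
We first show that finitely many terms contribute at each order in $\Phi$. Let the superscript $[1]$ denote the linear part of a vector field. The quadratic part of $\chi$ is $\langle\bar c,\lambda\rangle$, with $\lambda$ linear in $\mathcal A$ and $B$. The condition $m_1=m_0$ means that $s^{[1]}\lambda=0$.

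By Eqs.~(\ref{Y}) and (\ref{h}), $V_t^{[1]}$ sends $c$ to $m_0^{-1}\lambda$ and annihilates the other fields. It follows that $X_t^{[1]}$ is independent of $t$. It sends $\mathcal A$ to an expression linear in $\lambda$, and it annihilates $B$, $c$, $\bar c$ and $\lambda$. So $X_t^{[1]}$ is nilpotent on the polynomials of any given degree. The rest of $X_t$ raises the degree, which proves the claim.

Next, the expansion of $P(u)$ consists of chains of propagators $m_0^{-1}$. The operation (\ref{Y}) attaches such a chain to one leg of $q$. Applying a vector field to a functional attaches a rooted tree to one of its legs. Equations (\ref{h}) and (\ref{dyson}) use no other operations, so they never close a loop or multiply two integrated functionals. All coefficients are polynomial in $t$, and neither $\hbar$ nor $S_{\rm cl}$ enters. This proves (v).

The map $\ell$ and the field (\ref{Y}) do not depend on the choice of basis among the variables of each ghost number. The whole construction is therefore covariant under linear maps which preserve ghost number. This proves (vi).

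For the converse, the linear part of $T$ carries the Hessian of $S_1$ at $\Phi=0$ to that of $S_0$ and preserves ghost number. The two ghost blocks are then congruent, so one is invertible exactly when the other is. This completes the proof of the Theorem.

\section{Effects of the transformation on the third quantized path integral}
In this section we derive the consequences for Green functions and make the transformation explicit. Suppose that the quadratic part of $S_0$ is non-degenerate, so that Feynman rules exist. By Eq.~(\ref{const}) the same is true for every $S_t$.

For any functional $O$ let $O_t=O\circ T\circ T_t^{-1}$. Then $\dot O_t=X_tO_t$, and Eq.~(\ref{X}) gives
\begin{equation}
\frac{d}{dt}\Big(O_te^{iS_t/\hbar}\Big)=X_t\Big(O_te^{iS_t/\hbar}\Big)=\dv\Big(O_te^{iS_t/\hbar}X_t\Big).
\end{equation}
The integral of a divergence vanishes in each order of perturbation theory. Comparing $t=1$ with $t=0$, we obtain
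\begin{equation}
\int\mathcal D\Phi\;O(\Phi)\,e^{iS_1/\hbar}=\int\mathcal D\Phi\;O(T(\Phi))\,e^{iS_0/\hbar}.
\label{main}
\end{equation}
If the map $\ell$ is needed, it may reverse the orientation of the commuting variables. This gives a constant sign, which cancels from normalized Green functions.

For $O=1$, Eq.~(\ref{main}) is the equality of void functionals found in Ref.~\cite{up}. For a product of superfields it expresses any Green function in one gauge as a Green function of the tree series $T(\Phi)$ in the other. The FFBRST relation between Green functions \cite{blt} instead inserts the parameter (\ref{theta}), which contains the full reweighting factor. Moreover, by property (i) the same $T$ maps the classical solutions of one gauge-fixed theory to those of the other.

To write the transformation out, put $v=V_tc$ and $\bar v=V_t\bar c$. With $S_t^{(2)}=-\langle\bar c,\mathcal M_tc\rangle$, Eq.~(\ref{Y}) reads
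\begin{equation}
v=\mathcal M_t^{-1}\frac{\delta h}{\delta\bar c},\qquad
\bar v=(\mathcal M_t^{\mathsf T})^{-1}\frac{\delta h}{\delta c}.
\label{v}
\end{equation}
Equation (\ref{brs}) then gives
\begin{equation}
X_t\Gamma_a=\nabla_av,\quad X_t\Omega=-[v,\Omega],\quad X_tc=sv-[v,c],\quad X_t\bar c=s\bar v,\quad X_tB=0,
\label{comp}
\end{equation}
and $\Omega^\dagger$ transforms like $\Omega$. If $\psi_t=\langle\bar c,F_t(\mathcal A,B)\rangle$, then $h=\chi$, $\bar v=0$ and $v=\mathcal M_t^{-1}\dot F_t$. In this special case $T$ acts on $\mathcal A$ as the familiar field-dependent gauge transformation which solves $F_1(\mathcal A^g,B)=F_0(\mathcal A,B)$.

Now let $\psi_0$ be the Landau gauge and let $\psi_1$ be given by Eq.~(\ref{cfpsi}). Then $\mathcal M_t=D^a\nabla_a+t\zeta\ad_B$. Using the quartic term of Eq.~(\ref{cfact}), the equation $(1+N)h=\chi$ becomes
\begin{equation}
h=\tfrac\xi2\langle\bar c,B\rangle+\tfrac\zeta2\langle\bar c,[\bar c,c]\rangle
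+\tfrac{t\zeta}{2}\Big(\langle[\bar v,\bar c],[c,c]\rangle+\langle[\bar c,\bar c],[v,c]\rangle\Big).
\label{rec}
\end{equation}
Each iteration of Eqs.~(\ref{v}) and (\ref{rec}) adds one pair of ghosts. Together with Eqs.~(\ref{dyson}), (\ref{main}) and (\ref{comp}), this gives a Landau-Khalatnikov-Fradkin relation for the Curci-Ferrari gauge to all orders, with no additional fields.

The Lemma can be checked directly at first order. At $t=0$ we have
\begin{equation}
v=\mathcal M_0^{-1}\Big(\tfrac\xi2B+\zeta[\bar c,c]\Big),\qquad
\bar v=\tfrac\zeta2(\mathcal M_0^{\mathsf T})^{-1}[\bar c,\bar c],
\end{equation}
and therefore
\begin{equation}
V_0S_0=\langle\bar c,\mathcal M_0v\rangle-\langle\bar v,\mathcal M_0c\rangle
=\tfrac\xi2\langle\bar c,B\rangle+\big(\zeta-\tfrac\zeta2\big)\langle\bar c,[\bar c,c]\rangle=\chi .
\end{equation}
The two components contribute $-\zeta\operatorname{STr}(\mathcal M_0^{-1}\ad_{\bar c})$ and $+\zeta\operatorname{STr}(\mathcal M_0^{-1}\ad_{\bar c})$ to $\dv V_0$, and these cancel. One could solve $V_0S_0=\chi$ by moving $c$ alone, but a one-loop trace would then remain in the Jacobian.

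The construction also has a non-perturbative form, which contains the FFBRST transformation as a special case. Consider a gauge theory obeying Eq.~(\ref{hyp}) with finitely many commuting variables $u$ and anticommuting ghosts, such as a pure lattice gauge theory. The measure may contain a smooth positive density in $u$. This does not affect the Lemma, since $V$ points along the ghosts. Let $\psi_t$ be any smooth path of smooth gauge fermions, admissible or not, and use $\dot\psi_t$ in place of $\chi$.

The series (\ref{h}) now terminates. Hence $V_t$ is smooth on the open set $\mathcal N$ of pairs $(t,u)$ at which $\mathcal M_t(u)$ is invertible, that is, away from the Gribov horizons \cite{gri}. Setting the ghosts to zero in $X_tu$ gives an ordinary vector field there. Let $\mathcal U$ be the open set of initial values whose trajectories under $-X_t$ exist and stay in $\mathcal N$ for $0\le t\le1$. The flow of an even vector field on a supermanifold exists as long as its underlying ordinary flow does \cite{ms}. So $T$ is a smooth transformation over $\mathcal U$ with properties (i) to (iv).

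\emph{For every compact $\mathcal K\subset\mathcal U$ there is a global change of variables which takes $e^{iS_1/\hbar}\mathcal D\Phi$ to $e^{iS_0/\hbar}\mathcal D\Phi$ and equals $T$ near $\mathcal K$. In particular its Jacobian is one there.}

To prove this, choose a smooth function $\rho(t,u)$ with compact support in $\mathcal N$, equal to one near the trajectories starting in $\mathcal K$. Replace $V_t$ by $\rho V_t$. This field is still divergence-free, because $V_t\rho=0$, and it satisfies $\rho V_tS_t=\rho\dot\psi_t$. The corresponding flow $\tilde T_t$ is global, since its generator has compact support. It has unit Jacobian and commutes with $s$. The first line of Eq.~(\ref{const}) is replaced by
\begin{equation}
S_1\circ\tilde T_1=S_0+s\sigma,\qquad
\sigma=\int_0^1dt\;\tilde T_t^*\big[(1-\rho)\dot\psi_t\big].
\end{equation}
Near $\mathcal K$ we have $\tilde T_1=T$ and $\sigma=0$. The transformation (\ref{ff}) with the parameter (\ref{theta}) removes $s\sigma$ from the weight, and it is the identity near $\mathcal K$. Composing it with $\tilde T_1$ proves the statement. The choice $\rho=0$ gives back the result of Ref.~\cite{ll}.

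Finally, the nilpotency of $s$ is not needed for (i) and (ii), so these extend to open and reducible gauge algebras. Let $S(\Phi,\Phi^*)$ be a master action of ghost number zero, without linear terms, obeying $(S,S)=0$ and $\Delta S=0$ \cite{bv}. For a smooth path of gauge fermions define
\begin{equation}
S_t=S(\Phi,\Phi^*)\big|_{\Phi^*_I=\partial_I\psi_t},\qquad
s_t=\sum_I(-1)^{\varepsilon_I+1}\frac{\partial S}{\partial\Phi_I^*}\Big|_{\Phi^*_I=\partial_I\psi_t}\partial_I .
\end{equation}
The chain rule gives $\dot S_t=s_t\dot\psi_t$. The two master equations give $s_tS_t=0$ and $\dv s_t=0$, since the terms containing second derivatives of $\psi_t$ vanish by graded symmetry.

Assume that along the path the Hessian of $S_t$ in the fields of non-zero ghost number is invertible at the vacuum. The Lemma was proved for arbitrary ghost numbers, so it supplies a divergence-free $V_t$ with $V_tS_t=\dot\psi_t$. Then $X_t=s_tV_t+V_ts_t$ obeys $X_tS_t=\dot S_t$ and $\dv X_t=0$. Its flow is independent of $\hbar$ and satisfies (i), (ii) and Eq.~(\ref{main}). For such theories and paths, the compensating Jacobian of Ref.~\cite{blt} can thus be dispensed with as well.

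\section{Conclusion}
We have shown that all admissible gauges of super-group field cosmology give isomorphic theories, once the superfields are multiplied so that the BRST operator is nilpotent. The isomorphism preserves the measure and the BRST symmetry, respects supersymmetry, and fixes the gauge-invariant observables. It maps one effective action exactly onto the other. The same tree series therefore relates the classical solutions and all Green functions, including those of gauges with ghost self-interactions. Admissibility is necessary as well as sufficient for equivalence to the Landau gauge.

The price is that the transformation contains the inverse of the Faddeev-Popov operator. It is non-local, and in general it can be singular on a Gribov horizon. For finite systems with anticommuting ghosts we have shown that an FFBRST factor is needed at most for configurations whose trajectories reach a horizon or leave every compact set. For the superfield model itself our results are perturbative. We have not studied the convergence of the tree series or the renormalization of the composite operators $T(\Phi)$. It also remains open whether the transformation can be chosen to commute with the anti-BRST symmetry when both gauges possess it.

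\begin{thebibliography}{99}
\bibitem{rov} C. Rovelli, \emph{Quantum Gravity} (Cambridge University Press, 2004).
\bibitem{ori} D. Oriti, arXiv:gr-qc/0607032.
\bibitem{cgo} G. Calcagni, S. Gielen and D. Oriti, Class. Quantum Grav. 29, 105005 (2012), arXiv:1201.4151.
\bibitem{fai} M. Faizal, \emph{Super-Group Field Cosmology}, arXiv:1209.2346.
\bibitem{up1} S. Upadhyay, arXiv:1402.6406.
\bibitem{up2} S. Upadhyay, arXiv:1606.09606.
\bibitem{jm} S. D. Joglekar and B. P. Mandal, Phys. Rev. D 51, 1919 (1995).
\bibitem{up} S. Upadhyay, \emph{Nilpotent Symmetries in Super-Group Field Cosmology}, arXiv:1502.05217.
\bibitem{ll} P. M. Lavrov and O. Lechtenfeld, Phys. Lett. B 725, 382 (2013), arXiv:1305.0712.
\bibitem{blt} I. A. Batalin, P. M. Lavrov and I. V. Tyutin, arXiv:1405.2621.
\bibitem{mr} P. Yu. Moshin and A. A. Reshetnyak, arXiv:1405.0790; arXiv:1506.04660.
\bibitem{fp} L. D. Faddeev and V. N. Popov, Phys. Lett. B 25, 29 (1967).
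\bibitem{sla} A. A. Slavnov, Theor. Math. Phys. 10, 99 (1972).
\bibitem{lkf} L. D. Landau and I. M. Khalatnikov, Sov. Phys. JETP 2, 69 (1956); E. S. Fradkin, Sov. Phys. JETP 2, 361 (1956).
\bibitem{dm} T. De Meerleer, D. Dudal, S. P. Sorella, P. Dall'Olio and A. Bashir, arXiv:1801.01703; arXiv:1911.01907.
\bibitem{liu} J. Liu, \emph{An Algebraic Proof of Gauge-Fixing Independence}, arXiv:2609.05872.
\bibitem{cf} G. Curci and R. Ferrari, Nuovo Cim. A 32, 151 (1976).
\bibitem{mos} J. Moser, Trans. Amer. Math. Soc. 120, 286 (1965).
\bibitem{bir} G. D. Birkhoff, \emph{Dynamical Systems} (American Mathematical Society, 1927).
\bibitem{nic} H. Nicolai, Phys. Lett. B 89, 341 (1980).
\bibitem{clr} L. Casarin, O. Lechtenfeld and M. Rupprecht, arXiv:2310.19946.
\bibitem{ggrs} S. J. Gates, M. T. Grisaru, M. Ro\v{c}ek and W. Siegel, \emph{Superspace}, arXiv:hep-th/0108200, chapter 2.
\bibitem{kss} M. Kato, M. Sakamoto and H. So, arXiv:0803.3121.
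\bibitem{acs} A. Ashtekar, A. Corichi and P. Singh, Phys. Rev. D 77, 024046 (2008).
\bibitem{km} Y. Kosmann-Schwarzbach and J. Monterde, Ann. Inst. Fourier 52, 419 (2002).
\bibitem{gri} V. N. Gribov, Nucl. Phys. B 139, 1 (1978).
\bibitem{ms} J. Monterde and O. A. S\'anchez-Valenzuela, J. Geom. Phys. 10, 315 (1993).
\bibitem{bv} I. A. Batalin and G. A. Vilkovisky, Phys. Lett. B 102, 27 (1981); Phys. Rev. D 28, 2567 (1983).
\end{thebibliography}
\end{document}
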